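\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\x{\times}

\title[Fibred knots with a prescribed Seifert form]{Infinite families of fibred knots with\\ a prescribed Seifert form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a strongly quasipositive fibred knot of genus at least two. If $K$ is not hyperbolic, or if its fibre surface is a nontrivial Murasugi sum, we construct infinitely many hyperbolic strongly quasipositive fibred knots with the Seifert form of $K$. This extends a theorem of Misev on the torus knots $T(2,2g+1)$. For arbitrary $K$, we obtain such a family with a common Seifert form and the Alexander polynomial of $K$. The main tool is a way of rerouting a band of a fibre surface which preserves the contact structure and does not require a Hopf band.
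\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and summary of results}
Misev showed that the torus knot $T(2,2g+1)$, $g\geq 2$, shares its Seifert form with infinitely many hyperbolic strongly quasipositive fibred knots \cite{Mis}. Together with Spano, he later proved that these knots have no L-space surgeries \cite{MS}. One would like to replace $T(2,2g+1)$ by an arbitrary strongly quasipositive fibred knot of genus at least two.

The construction in \cite{Mis}, which is due to Baader, removes a Hopf band from the fibre surface and plumbs it back along another arc. It therefore needs a Hopf band to start with. We describe a move which applies to more general bands, and deduce the following theorem.

\begin{theorem} \label{thm1}
Let $K$ be a strongly quasipositive fibred knot of genus $g\geq 2$, with fibre surface $F$ and monodromy $\phi$. Assume that one of the following holds.
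\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ is not hyperbolic.
\item $F$ is a Murasugi sum of two surfaces, neither of which is a disc.
\item There are disjoint proper arcs $a,b\subset F$, whose endpoints alternate on $\partial F$, such that $\phi(b)$ is disjoint from $a$.
\end{enumerate}
Then there are pairwise distinct genus $g$ knots $K_n\subset S^3$, $n\in\N$, such that
\begin{enumerate}
\item $K_n$ is hyperbolic, strongly quasipositive and fibred,
\item $K_n$ has the same Seifert form as $K$,
\item the geometric stretching factors of the $K_n$ tend to infinity.
\end{enumerate}
\end{theorem}

In particular, $K$ may be any plumbing of positive Hopf bands of genus at least two. This includes the closures of positive braids, hence the positive torus knots and the algebraic knots. The theorem also reaches Seifert forms which no Hopf plumbing has.

\begin{corollary} \label{cor1}
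There are infinitely many hyperbolic strongly quasipositive fibred knots with the Seifert form of the $(2,1)$-cable of the positive trefoil. None of them is a plumbing of Hopf bands.
\end{corollary}

We have not been able to remove the hypotheses of Theorem~\ref{thm1} altogether. The case that remains open is that of hyperbolic knots satisfying neither (b) nor (c). No hypothesis is needed if we only prescribe the Alexander polynomial of the common Seifert form. We normalise Alexander polynomials by $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$.

\begin{theorem} \label{thm2}
Let $g\geq 2$, and let $\Delta=\sum_{|k|\leq g}d_kt^k$ be a normalised integer Laurent polynomial with $d_g=1$. There are infinitely many hyperbolic strongly quasipositive fibred knots of genus $g$ which all have the same Seifert form and have Alexander polynomial $\Delta$. This applies to the Alexander polynomial of every strongly quasipositive fibred knot of genus~$g$.
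\end{theorem}

Without the positivity requirement, Burde realised every monic Alexander polynomial by a fibred knot \cite{Bur}, and Morton did so infinitely often in genus at least two \cite{Mor}. The usual way to vary a fibre surface is the Stallings twist \cite{Sta}, which quasipositive surfaces do not admit. In the proof of Theorem~\ref{thm2}, we imitate its effect on homology by pairs of opposite twists.

Our move is a product of annulus twists in the sense of Osoinach \cite{Oso}. It contains Baader's construction as a special case. It is also an open book analogue of the exchange move of Birman and Menasco \cite{BM}, which preserves the transverse type of a closed braid by work of Birman and Wrinkle \cite{BW}. Stretching factors were used to tell apart the results of such moves in \cite{Mis} and, for braids, by Ito \cite{Ito}. Our criterion for hyperbolicity is in the spirit of Fathi's theorems on Dehn twists \cite{Fat}.

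\section{Rerouting a band}

Throughout, $F$ is a compact oriented surface of genus $g\geq 2$ with connected boundary, and monodromies are the identity near $\partial F$. We write $t_c$ for the positive Dehn twist on a curve $c$, $i(\cdot,\cdot)$ for the geometric intersection number, and $\omega$ for the intersection form on $H_1(F)\cong H_1(F,\partial F)$. Laminations are measured, have compact support and have no peripheral leaves; see \cite{FaMa,FLP,PH}.

We call an open book $(F,\phi)$, and its binding, \emph{tight} if it supports the standard contact structure of $S^3$. A fibred knot is tight if and only if it is strongly quasipositive, and then its fibre surface is quasipositive \cite[Proposition~2.1]{Hed}. Incompressible subsurfaces and Murasugi sums of quasipositive surfaces are quasipositive \cite{Ru1,Ru2}. A fibred knot is hyperbolic if and only if its monodromy is pseudo-Anosov \cite{Thu}, and the stretching factor is then an invariant of the knot.

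The Seifert matrix $A$ of a fibred knot is unimodular. It satisfies $\phi_*=A^{-\top}A$, and $A-A^\top$ represents $\omega$ up to sign. Hence $\phi_*-1$ is an automorphism of $H_1(F)$, and $A$ is determined by $\omega$ and $\phi_*$. Moreover $\det(\phi_*+1)$ is odd, so
\begin{equation} \label{eq:eigen}
\phi_*x\neq\pm x\quad\text{for all nonzero } x\in H_1(F).
\end{equation}

We now describe the move. Let $a\subset F$ be a nonseparating proper arc, and let $S$ be the complement of a thin neighbourhood $N(a)$. Thus $F$ is the union of $S$ and a band, and $\partial S$ has two components. Let $Y\subset F$ be a connected graph which meets $\partial F$ in a nonempty set of univalent vertices. Assume that
\[ Y\cap a=\varnothing\quad\text{and}\quad \phi(Y)\cap a=\varnothing. \]
Denote by $\partial_YS$ the union of the components of $\partial S$ which meet $Y$, and by $P$ a regular neighbourhood of $Y\cup\partial_YS$ in $S$. There is an embedding $\psi:P\to S$ which is the identity near $\partial_YS$ and agrees with $\phi$ near $Y$. Given a diffeomorphism $f$ of $P$ which is the identity near $\partial P$, extend $f$ and $f^\psi=\psi f\psi^{-1}$ to $F$ by the identity, and put
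\[ \phi_f=f^\psi\circ\phi\circ f^{-1}. \]

\begin{lemma} \label{lem:reroute}
If $(F,\phi)$ is tight, then so is $(F,\phi_f)$.
\end{lemma}

\begin{proof}
Write $S^3$ as the union of $H=F\x[0,1]$ and $H'=F\x[1,2]$. Here $(x,2)$ is identified with $(\phi(x),0)$, and $(x,1+s)$ is identified with $(x,1-s)$ for $x\in\partial F$. Let
\[ X=H'\cup (N(a)\x[0,1]) \]
be the exterior of $S\x[0,1]$. It is a sutured manifold with sutures $\partial S\x[0,1]$. The annuli $\partial_YS\x[0,1]$ and the set $Y\x[1,2]$ together form a copy of $(Y\cup\partial_YS)\x I$ in $X$. A regular neighbourhood of it is a product $P\x I$, whose ends are $P\x\{1\}$ and $\psi(P)\x\{0\}$, matched by~$\psi$.

The map $f\x\mathrm{id}$ extends by the identity to a diffeomorphism $\Phi$ of $X$. It restricts to $f$ on $S\x\{1\}$ and to $f^\psi$ on $S\x\{0\}$. Regluing $X$ to $S\x[0,1]$ by $\Phi|_{\partial X}$ changes the monodromy to $\phi_f$. Since the gluing map extends over $X$, the resulting manifold is again $S^3$. The new fibre surface consists of $S$ and the image of the band under $\Phi$.

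To follow the contact structure, we use convex surface theory. A contact structure on a sutured manifold is understood to have convex boundary divided by the sutures, and isotopies are required to preserve this property. We need three standard facts \cite{Gir,Hon,Tor}.
\begin{enumerate}[label=(\roman*)]
\item Such structures can be glued along a diffeomorphism respecting the sutures, and the result is well defined up to isotopy.
\item The contact structure supported by an open book is obtained by gluing the unique tight structures on the products $H$ and $H'$.
\item Let $D$ be a product disc in a tight sutured manifold, that is, a proper disc which crosses the sutures twice. Then $D$ can be made convex with Legendrian boundary and one dividing arc. The contact structure is determined up to isotopy by the isotopy class of its restriction to the manifold cut along $D$.
\end{enumerate}

Apply (iii) to the disc $a\x[0,1]\subset H$. By (ii), the contact structures of $\phi$ and $\phi_f$ are both obtained from the tight structure on $S\x[0,1]$ and from one and the same structure $\xi$ on $X$. The gluing maps are the identity and $\Phi|_{\partial X}$, respectively. The structure $\xi$ is tight because $(F,\phi)$ is. It now suffices to show that $\Phi_*\xi$ is isotopic to $\xi$.

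The mapping class group of $P$ is generated by Dehn twists, so we may assume $f=t_c$. Join $\partial_YS$ to $c$ by an embedded path in $P$. Let $d$ be the proper arc which follows this path, runs once alongside $c$, and returns. Then $D=d\x I$ is a product disc in $X$, disjoint from the annulus $c\x I$. In the manifold $X_D$ obtained by cutting along $D$, this annulus is parallel to a suture. Hence $\Phi|_{X_D}$ is isotopic to the identity, by an isotopy which turns that suture once around itself and preserves all sutures setwise. Therefore $\xi$ and $\Phi_*\xi$ have isotopic restrictions to $X_D$. By (iii), they are isotopic.
\end{proof}

The next lemma will distinguish the knots we construct.

\begin{lemma} \label{lem:twist}
Let $\chi$ be a monodromy of $F$. Let $u,v$ be simple closed curves with $i(u,v)>0$ and $i(\chi(u),v)>0$, and put $\chi_j=t_v^{j}\circ\chi\circ t_u^{-j}$.
\begin{enumerate}
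\item There is $C>0$ such that, for all large $j$, the map $\chi_j$ is not periodic, and has stretching factor at least $Cj^2$ if it is pseudo-Anosov.
\item If no nonzero $\chi$-invariant lamination $\mu$ satisfies $i(\mu,u)=i(\mu,v)=0$, then $\chi_j$ is pseudo-Anosov for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|x\|$ be the sum of the intersection numbers of $x$ with a fixed finite set of curves filling $F$. Then $i(x,b)=O(\|x\|)$ for each fixed curve $b$. For curves $b,c$ and a weighted multicurve $x$, we have \cite[Proposition~3.4]{FaMa}
\begin{equation} \label{eq:twist}
\bigl|\, i(t_c^n(x),b)-|n|\,i(x,c)\,i(c,b)\,\bigr|\leq i(x,b).
\end{equation}
Applying this twice, we obtain for each fixed $b$
\[ i(\chi_j(x),b)=j^2\,i(x,u)\,i(\chi(u),v)\,i(v,b)+O(j\|x\|), \]
with a constant independent of $j$ and $x$. Put $\delta=i(u,v)/(2\|v\|)$, and let $U$ be the set of curves $x$ with $i(x,u)\geq\delta\|x\|$. By the last formula, there is $C>0$ such that $\chi_j(x)\in U$ and $\|\chi_j(x)\|\geq Cj^2\|x\|$, for all $x\in U$ and all large $j$. Since $v\in U$, we get $\|\chi_j^k(v)\|\geq(Cj^2)^k\|v\|$ for all $k\geq 0$. This proves~(1).

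For (2), suppose that $\chi_j$ preserves a multicurve $\alpha_j$ for infinitely many $j$. Put $\beta_j=t_u^{-j}(\alpha_j)$, so that $\alpha_j=t_v^j\chi(\beta_j)$, and rescale so that $\|\alpha_j\|+\|\beta_j\|=1$. Along a subsequence, $\alpha_j$ and $\beta_j$ converge to laminations $\alpha$ and $\beta$, which are not both zero. By \eqref{eq:twist}, the numbers $j\cdot i(\alpha_j,u)$ and $j\cdot i(\chi(\beta_j),v)$ are bounded. Hence
\[ i(\alpha,u)=i(\beta,u)=0,\qquad i(\alpha,v)=i(\chi(\beta),v)=0. \]

Use Dehn-Thurston coordinates \cite{PH} for a pants decomposition containing $u$. Then $\alpha_j$ and $\beta_j$ differ only in the twist coordinate at $u$. Since $i(\alpha,u)=0$, the limits $\alpha$ and $\beta$ differ only in the weight of $u$ as a closed leaf. But $u$ is not a leaf of $\alpha$, because $i(\alpha,v)=0<i(u,v)$. It is not a leaf of $\beta$ either, because $i(\chi(\beta),v)=0<i(\chi(u),v)$. Thus $\alpha=\beta$.

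In the same way, $\alpha$ and $\chi(\beta)$ differ only in the weight of $v$. The curve $v$ is a leaf of neither, because $i(\alpha,u)=i(\chi(\beta),\chi(u))=0$. Therefore $\alpha=\chi(\alpha)\neq 0$, contrary to the assumption. So $\chi_j$ is irreducible for large $j$, and (2) follows from (1).
\end{proof}

Call a tight knot \emph{flexible} if the conclusion of Theorem~\ref{thm1} holds for it. This property depends only on the Seifert form.

\begin{lemma} \label{lem:flex}
Let $(F,\phi)$ be tight, let $a,Y,P,\psi,f$ be as above, and put $\chi=\phi_f$. Assume that $Y$ has exactly one vertex on $\partial F$, that $b_1(Y)\geq 2$, and that $P$ and $\psi(P)$ are incompressible in $F$. Assume moreover that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ has a pseudo-Anosov mapping class $h$, fixing $\partial P$, whose attracting lamination $\Lambda$ satisfies $i(\Lambda,\psi(\Lambda))>0$,
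\item $\phi(P)$ and $\psi(P)$ are not isotopic in $F$,
\item no nonzero $\chi$-invariant lamination can be isotoped off $P$ and also off~$\psi(P)$.
\end{enumerate}
Then the binding of $(F,\chi)$ is flexible.
\end{lemma}

\begin{proof}
Take a thin regular neighbourhood $N(Y)$. Let $u_0$ be the component of $\partial N(Y)$ which meets $\partial F$, pushed into the interior of $N(Y)$. It separates $P$ into a pair of pants and a copy of $N(Y)$. Since $b_1(Y)\geq 2$, it is not peripheral in $P$. Its class in $H_1(P)$ is a sum of boundary classes, so it is fixed by $f$ and $h$. Moreover $\psi(u_0)=\phi(u_0)$.

Put $u=h^m(u_0)$ and $v=\psi(u)$, where $m$ is a large integer. The maps
\[ \chi_j=t_v^j\circ\chi\circ t_u^{-j}=\phi_{t_u^j\circ f} \]
are tight by Lemma~\ref{lem:reroute}. We have
\[ \chi_*[u]=f^\psi_*\phi_*[u_0]=f^\psi_*\psi_*[u_0]=\psi_*f_*[u_0]=[v]. \]
Hence $\chi_j=t_v^j\,t_{\chi(u)}^{-j}\,\chi$ acts on homology as $\chi$ does, and the Seifert forms agree. It remains to check the hypotheses of Lemma~\ref{lem:twist} for large $m$.

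As $m\to\infty$, the curve $u$ converges projectively to $\Lambda$. Thus $i(u,v)>0$ by~(i). The subsurfaces $\phi(P)$ and $\psi(P)$ are not isotopic. They cannot be made disjoint either, since $\phi(u_0)$ is a nonperipheral curve in both. The same holds for their images under $f^\psi$, which are $\chi(P)$ and $\psi(P)$. The minimal laminations $\chi(\Lambda)$ and $\psi(\Lambda)$ fill these two subsurfaces, so they intersect. Thus $i(\chi(u),v)>0$.

Finally, suppose $i(\mu,\Lambda)=i(\mu,\psi(\Lambda))=0$. By (i), $\mu$ contains neither the support of $\Lambda$ nor that of $\psi(\Lambda)$. It can therefore be isotoped off $P$ and off $\psi(P)$. By (iii), the function $i(\cdot,\Lambda)+i(\cdot,\psi(\Lambda))$ is thus positive on the compact set of $\chi$-invariant laminations of norm one. For large $m$, the same is true of $i(\cdot,u)+i(\cdot,v)$.
\end{proof}

To verify (i), we will use the following observation. Attracting laminations of pseudo-Anosov classes are filling, uniquely ergodic, and dense among projective laminations. Hence:
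\begin{itemize}
\item[$(*)$] If a diffeomorphism $\theta$ of a surface moves the isotopy class of some nonperipheral curve, then $i(\Lambda,\theta(\Lambda))>0$ for some attracting lamination~$\Lambda$.
\end{itemize}

\section{Families of fibred knots}

We first treat three kinds of knots directly. The proof of Theorem~\ref{thm1} will then consist of reductions to these. We write $J_{w,1}$ for the $(w,1)$-cable of a knot $J$. If $J$ is tight and $w\geq 1$, then $J_{w,1}$ is tight \cite{BEV}.

\begin{proposition} \label{prop}
A tight knot $K$ of genus $g\geq 2$ is flexible in each of the following cases.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Up to conjugation, $\phi=\phi_S\circ t_\beta$, where $\phi_S$ is the identity near a proper arc $a$ and the curve $\beta$ crosses $a$ exactly once.
\item $K$ is a connected sum of two nontrivial tight knots.
\item $K=J_{w,1}$, where $J$ is a nontrivial tight knot and $w\geq 2$.
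\end{enumerate}
\end{proposition}

Case (A) is that of a plumbed Hopf band, where our move is Baader's construction.

\begin{proof}
In each case we apply Lemma~\ref{lem:flex}, with $f=\mathrm{id}$ in (A) and (B).

\smallskip
(A) The arc $\beta\cap S$ joins the two components of $\partial S$. Cutting $S$ along it gives a surface of genus $g-1$ with connected boundary. Let $Y$ be a spine of this surface, with a tail ending on $\partial F$. Then $\phi(Y)=\phi_S(Y)\subset S$. Both $P$ and $\psi(P)$ are isotopic to $S$, and $\psi$ is the restriction of $\phi_S$.

The graph $Y$ contains a nonseparating curve $z$, and $\psi(z)=\phi(z)$ is not isotopic to $z$ by \eqref{eq:eigen}. Hence $(*)$ gives (i). The subsurfaces $\psi(P)$ and $\phi(P)$ carry the subgroups $[a]^\perp$ and $(\phi_*[a])^\perp$ of $H_1(F)$. These differ by \eqref{eq:eigen}, which gives (ii). A lamination disjoint from $P$ is supported on the two curves of $\partial S$, whose classes are $\pm[a]$. So (iii) follows from \eqref{eq:eigen} as well.

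\smallskip
(B) Write $F$ as a boundary connected sum of $F_1$ and $F_2$, with $\phi=\phi_1\circ\phi_2$ and $\phi_k$ supported in $F_k$. By \eqref{eq:eigen} and $(*)$, there is an attracting lamination in $F_1$ which intersects its image under $\phi_1$. Let $x\subset F_1$ be a nonseparating curve close to it, so that $x$ and $\phi_1(x)$ fill $F_1$. Choose an arc $a\subset F_1$ such that the boundary component of $F_1\setminus N(a)$ along which $F_2$ is attached is parallel to $x$. Let $Y$ be a spine of $F_2$, with a tail ending on $\partial F\cap F_2$.

Up to isotopy, $P$ contains $F_2$ and has two boundary curves, one of which is $x$. Also $\psi=\phi_2|_P$ preserves $P$, and (i) follows as in (A). The subsurfaces $\psi(P)$ and $\phi(P)$ carry $H_1(F_2)\oplus\Z[x]$ and $H_1(F_2)\oplus\Z\phi_*[x]$, which gives (ii).

Let $\mu$ be an invariant lamination disjoint from $P$. Then $i(\mu,x)=i(\mu,\phi_1(x))=0$, so $\mu$ can be isotoped off $F_1$, as well as off $F_2$. It is thus supported on the two curves $\partial F_1$ and $\partial F_2$, pushed into the interior of $F$. Neither curve can be isotoped off $P$, because the connected surface $P$ carries homology from both of its sides. Hence $\mu=0$, which is (iii).

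\smallskip
(C) Here we allow an arbitrary $f$, for later use. The fibre surface $F$ is obtained from a round disc by replacing $w$ small discs, centred on the rays of angle $2\pi k/w$, with copies $T_k$ of the fibre surface of $J$, where $k\in\Z/w$. Let $Z\subset F$ be the complement of a round collar of $\partial F$. The monodromy has the following form (compare \cite{BEV}). It maps $T_k$ to $T_{k+1}$ and rotates the rest of $Z$ by $2\pi/w$. It rotates the circles of the collar by an angle which decreases from $2\pi/w$ on $\partial Z$ to $0$ on $\partial F$. The return map $\phi^w|_{T_0}$ is freely isotopic to the monodromy of $J$.

Let $a$ run from $\partial F$ to $T_0$ next to the ray of angle $0$, follow a nonseparating arc in $T_0$, and return next to the same ray. Put
\[ a_0=a\cap Z,\qquad e_k=\phi_*^k[a]\in H_1(T_k)\quad (k\in\Z). \]
The classes $e_{-1},e_0,e_1$ are pairwise distinct up to sign. Indeed, they lie in different summands $H_1(T_k)$, except for $e_{-1}$ and $e_1$ when $w=2$. In that case, apply \eqref{eq:eigen} to $J$.

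Cut $Z$ along the disjoint arcs $a_0$ and $\phi^{-1}(a_0)$. The result is a connected surface of genus $g-2$ with three boundary components. Let $Y$ be a spine of it, with a tail which crosses the collar radially at a small positive angle, just past $a$. Then $b_1(Y)=2g-2$. The image $\phi(Y)$ misses $a_0$ because $Y$ misses $\phi^{-1}(a_0)$. It misses $a$ in the collar because the tail is turned forward by at most $2\pi/w\leq\pi$.

The surface $P$ has genus $g-2$ and four boundary curves. The first is $\partial_YS$. The second and third run along the inner sides of $a_0$ and $\phi^{-1}(a_0)$, and $\psi$ agrees with $\phi$ on them. The four classes add up to zero. With a suitable orientation of $a$, the classes of these curves and of their images under $\psi$ are therefore
\begin{equation} \label{eq:classes}
(-e_0,\ e_0,\ e_{-1},\ -e_{-1})\qquad\text{and}\qquad(-e_0,\ e_1,\ e_0,\ -e_1).
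\end{equation}
None of them vanishes, so $P$ and $\psi(P)$ are incompressible. They have the same Euler characteristic as $S$, so their complements in $S$ consist of annuli.

Let $Q$ be the pair of pants which is a regular neighbourhood of $a\cup\partial F$. By \eqref{eq:classes}, the complement of $P$ in $F$ consists, up to isotopy, of $Q$ and an annulus with core of class $\pm e_{-1}$. The complement of $\psi(P)$ consists of $Q$ and an annulus with core of class $\pm e_1$.

Thus $P$ and $\psi(P)$ are not isotopic and cannot be made disjoint, and (i) holds for every $h$. The interior boundary curves of $Q$ have classes $\pm e_0$, while those of $\phi(Q)$ have classes $\pm e_1$. This gives (ii). A lamination which can be isotoped off $P$ and off $\psi(P)$ is supported on the interior boundary curves of $Q$. If it were nonzero and $\chi$-invariant, we would have $\chi_*e_0=\pm e_0$. This contradicts \eqref{eq:eigen}, which applies to $\chi$ by Lemma~\ref{lem:reroute}. Hence (iii) holds, and the binding of $(F,\phi_f)$ is flexible for every $f$.
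\end{proof}

\begin{lemma} \label{lem:sat}
A tight satellite knot $K$ has the same Seifert form as a knot of type \textup{(B)} or \textup{(C)}.
\end{lemma}

\begin{proof}
The companion torus can be made transverse to the fibration; see \cite{EN}. Thus the companion $J$ is fibred, and $F$ contains $w\geq 1$ copies $T_k$ of its fibre surface, which $\phi$ permutes cyclically. Replace the exterior $E$ of $J$ by the exterior of an unknot. This turns $K$ into a fibred knot $K'\subset S^3$, whose fibre surface $F'$ is obtained from $F$ by replacing each $T_k$ with a disc. The core $B$ of the new solid torus is an unknot transverse to the pages of $K'$.

The splitting $H_1(F)=H_1(F')\oplus\bigoplus_kH_1(T_k)$ is orthogonal for $\omega$. The monodromy acts on the first summand as for $K'$, and on the rest as for $J_{w,1}$. Hence $K$ has the Seifert form of $K'\#J_{w,1}$. The knot $J$ is tight, because $T_0$ is an incompressible subsurface of $F$. So $J_{w,1}$ is tight as well.

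We claim that $K'$ is tight. The construction of Thurston and Winkelnkemper \cite{TW} gives a contact form for $K'$ which equals $d\theta+r^2d\vartheta$ near $B$. Here $\theta$ is a multiple of the page coordinate and $(r,\vartheta)$ are polar coordinates on the discs. Suppose this form is overtwisted. A transverse unknot in an overtwisted contact manifold has overtwisted complement \cite{Etn}. Hence there is an overtwisted disc which misses the tube $\{r\leq\delta\}$ for all small $\delta>0$.

The same construction, applied to $E$, gives a $1$-form $\lambda$ with the following properties: $d\lambda$ is positive on the fibres, $\lambda=s\,d\vartheta$ on a collar of $\partial E=\{s=1\}$, and $d\theta+\eps\lambda$ is a contact form for all small $\eps>0$. Take $\eps=\delta^2$ and $s=r^2/\delta^2$, and replace the tube by $E$. The two forms glue to a contact form supported by the open book of $K$, which contains the overtwisted disc. This contradiction proves the claim.

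If $K'$ is nontrivial, then $K'\#J_{w,1}$ is of type (B). Otherwise $F'$ is a disc. Then $w\geq 2$, since the companion torus is not boundary parallel, and $J_{w,1}$ is of type~(C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Case \textup{(a)}.} A knot which is not hyperbolic is a torus knot or a satellite. Tight torus knots are positive, and their fibre surfaces are plumbings of positive Hopf bands \cite{Sta}, so they are of type (A). Satellites are covered by Lemma~\ref{lem:sat}. In both cases $K$ is flexible by Proposition~\ref{prop}.

\smallskip
\emph{Case \textup{(c)}.} Since the endpoints alternate, both arcs are nonseparating, and $b$ joins the two components of $\partial S$. Take $Y=b$. Then $P$ is a pair of pants, bounded by $\partial S$ and a third curve $u$. Put $v=\psi(u)$. Each of $u$ and $v$ bounds a subsurface of genus $g-1$ in $S$. In particular, both are nullhomologous. By Lemma~\ref{lem:reroute}, the monodromies
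\[ \phi_j=t_v^j\circ\phi\circ t_u^{-j} \]
define tight knots with the Seifert form of $K$.

The curves $u$ and $v$ are either isotopic or satisfy $i(u,v)>0$. Indeed, if they are disjoint, the subsurfaces they bound are nested or disjoint. They cannot be disjoint, since $S$ has genus $g-1\geq 1$. If they are nested, the region between $u$ and $v$ is an annulus. The same argument, in $F$ cut along $\phi(b)$, applies to $\phi(u)$ and $v$.

Suppose first that $i(u,v)>0$ and $i(\phi(u),v)>0$. If some $\phi_j$ is not pseudo-Anosov, its binding is flexible by case (a), and hence so is $K$. Otherwise all bindings are hyperbolic, and their stretching factors tend to infinity by Lemma~\ref{lem:twist}(1).

Suppose next that $u$ and $v$ are isotopic. They are then isotopic in $S$, so $\phi(b)$ can be isotoped into $P$ with fixed endpoints. Hence $\phi(b)$ is isotopic to $t_0^pt_1^q(b)$ for some $p,q\in\Z$. Here $t_0,t_1$ are the twists on curves parallel to the two components of $\partial S$, each of which crosses $b$ once. In homology,
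\[ (\phi_*-1)[b]=\pm(p+q)[a]. \]
Since $[b]$ is primitive and $\phi_*-1$ is invertible, $|p+q|=1$. Tight monodromies are right-veering \cite[Theorem~1.1]{HKM}, that is, they send no arc to the left at either endpoint. Applied to the two endpoints of $b$, this gives $p,q\geq 0$. We may thus assume $(p,q)=(1,0)$. Then $t_0^{-1}\circ\phi$ fixes $b$ up to isotopy, and $K$ is of type~(A).

Finally, suppose that $\phi(u)$ and $v$ are isotopic. The arcs $a$ and $\phi^{-1}(a)$ are disjoint from $b$, and $u$ is isotopic to $\phi^{-1}(v)$. So the preceding argument applies to $\phi^{-1}$, with the roles of $a$ and $b$ exchanged and with left and right reversed. It shows that $\phi^{-1}(a)$ is isotopic to $t_\beta^{-1}(a)$, for a curve $\beta$ which crosses $a$ once. Again $K$ is of type~(A).

\smallskip
\emph{Case \textup{(b)}.} Let $F$ be the Murasugi sum of $F_1$ and $F_2$ along a polygon $\Omega$. Both summands are fibre surfaces. After renumbering, $\phi=\phi_2\circ\phi_1$ with $\phi_k$ supported in $F_k$ \cite{Gab,Sta}. View $F_k$ as a thickened graph in which $\Omega$ is a vertex, and take the arcs dual to the edges outside a maximal tree. This gives disjoint arcs $a_1,\ldots,a_r\subset F_1\setminus\Omega$ and $b_1,\ldots,b_s\subset F_2\setminus\Omega$, which cut $F_1$ and $F_2$ into discs. Together they form a basis of $H_1(F,\partial F)$.

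The arc $\phi(b_l)=\phi_2(b_l)$ lies in $F_2$, so it is disjoint from every $a_k$. If the endpoints of some $a_k$ and some $b_l$ alternate, we are in case (c). Otherwise $\omega([a_k],[b_l])=0$ for all $k,l$. Now $H_1(F_1)$ is the orthogonal complement of the classes $[b_l]$, and $H_1(F_2)$ is that of the classes $[a_k]$. Therefore the splitting $H_1(F)=H_1(F_1)\oplus H_1(F_2)$ is orthogonal, and $\omega$ is unimodular on both summands. So $\partial F_1$ and $\partial F_2$ are knots, and they are nontrivial and tight.

The Seifert matrix of a Murasugi sum is block triangular, and its off-diagonal block is given by $\omega$. Here this block vanishes. Thus $K$ has the Seifert form of $\partial F_1\#\partial F_2$, which is of type~(B).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The cable is tight, has genus two and is not hyperbolic, so Theorem~\ref{thm1} applies. Its Conway polynomial is $1+4z^2+z^4$. By a theorem of Melvin and Morton \cite{MM}, a fibred knot with Conway polynomial $1+cz^2+z^4$ and $c\equiv 0\pmod 4$ is not a plumbing of Hopf bands.
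\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We begin with the last assertion. A tight knot $K$ of genus $g$ has $\tau(K)=g$ \cite{Hed}. Its knot Floer homology in Alexander grading $g$ has rank one, and therefore lies in Maslov grading zero. Taking the Euler characteristic gives $d_g=1$.

Now let $\Delta$ be given. We use the notation of case (C) in the proof of Proposition~\ref{prop}, where $J$ is the positive trefoil and $w=g$. We showed there that the binding of $(F,\phi_f)$ is flexible for every $f$. It thus suffices to find one $f$ for which this binding has Alexander polynomial $\Delta$.

Choose the sign of $\omega$ so that the twist on a curve of class $y$ acts by $\tau_y(x)=x+\omega(y,x)\,y$. Choose $a$ so that $e_0$ is the class of one of the two Hopf bands of $T_0$. Then $\eps=\omega(e_g,e_0)=\pm1$, and $e_{-g},\ldots,e_{g-1}$ is a basis of $H_1(F)$. We have
\[ e_g=e_0-e_{-g},\qquad \omega(e_l,e_{l-g})=\eps,\qquad \omega(e_k,e_l)=0\ \text{ for } k\not\equiv l \bmod g. \]

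Put $y_k=e_k-e_0$. For $0\leq k\leq g-2$, there is a simple closed curve $c_k\subset P$ with
\[ [c_k]=y_k,\qquad [\psi(c_k)]=y_{k+1}\qquad\text{in } H_1(F). \]
For $k=0$, take a band sum of the first two boundary curves in \eqref{eq:classes}. For $k\geq 1$, take a band sum of $\partial_YS$ with a curve of class $e_k$ near $Y\cap T_k$. That curve is nonseparating in $P$, so the band can be attached to the side which gives the required sign.

Let $f=\prod_{k=0}^{g-2}t_{c_k}^{n_k}$. The transvections $\tau_{y_1},\ldots,\tau_{y_{g-1}}$ commute, and $y_0=0$. Hence $(\phi_f)_*$ is conjugate to
\[ M=\Bigl(\,\prod_{k=1}^{g-1}\tau_{y_k}^{m_k}\Bigr)\circ\phi_*,\qquad m_k=n_{k-1}-n_k,\quad n_{g-1}=0. \]
The integers $m_1,\ldots,m_{g-1}$ can be prescribed arbitrarily. For $0\leq p,l\leq g-1$, define integers $s_{pl}$ and classes $\sigma_l$ by
\[ \sum_k m_k\,y_k\otimes y_k=\sum_{p,l}s_{pl}\,e_p\otimes e_l,\qquad \sigma_l=\eps\sum_p s_{pl}\,e_p. \]
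The product of transvections fixes $e_0,\ldots,e_{g-1}$ and sends $e_{l-g}$ to $e_{l-g}+\sigma_l$. Therefore
\begin{align*}
Me_{k-1}&=e_k &&(0\leq k\leq g-1),\\
Me_{l-g-1}&=e_{l-g}+\sigma_l &&(1\leq l\leq g-1),\\
Me_{g-1}&=e_0-e_{-g}-\sigma_0.
\end{align*}

Let $t$ act on $H_1(F)$ as $M$. The first line gives $e_k=t^ke_0$ for $-1\leq k\leq g-1$. The second line then shows that $e_0$ generates $H_1(F)$ over $\Z[t^{\pm1}]$, and that
\[ e_{-g}=t^{-g}e_0+\sum_{l=1}^{g-1}t^{-l}\sigma_l. \]
Substituting into the third line, we find that $e_0$ is annihilated by
\[ t^g-1+t^{-g}+\eps\sum_{p,l}s_{pl}\,t^{p-l}\;=\;t^g-1+t^{-g}+\eps\sum_{k=1}^{g-1}m_k\,(2-t^k-t^{-k}). \]
Since $e_0$ is a generator and $H_1(F)$ has rank $2g$, this is $t^{-g}$ times the characteristic polynomial of $M$. It is therefore the Alexander polynomial of the binding. For $m_k=-\eps d_k$, its nonconstant terms are those of $\Delta$. The constant terms then agree too, since both polynomials take the value $1$ at $t=1$.
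\end{proof}

\section{Further properties of the knots $K_n$}
Let $K_n$, $n\in\N$, be one of the families given by Theorem~\ref{thm1} or Theorem~\ref{thm2}.
\begin{enumerate}
\item The $K_n$ have isomorphic Alexander modules and Blanchfield forms, and equal Levine-Tristram signatures. In particular, all the knots $K_m\#(-K_n)$ are algebraically slice.
\item For $m\neq n$, the knot $K_m\#(-K_n)$ is not ribbon. Indeed, Baker proved that two tight fibred knots with ribbon difference are equal \cite{Bak}.
\item All $K_n$ satisfy $\tau(K_n)=g_4(K_n)=g$, by \cite{Hed}.
\item If the knot $K$ in Theorem~\ref{thm1} is a torus knot or an iterated torus knot, the Alexander polynomial of the hyperbolic knots $K_n$ is a product of cyclotomic polynomials. If $K$ is a torus knot, their homological monodromy is periodic.
\item The assumption $g\geq 2$ is necessary in both theorems, since the positive trefoil is the only tight fibred knot of genus one.
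\item Since flexibility depends only on the Seifert form, Theorem~\ref{thm1} extends to every tight knot whose Seifert form occurs for some tight knot satisfying (a), (b) or (c), or for a knot constructed in Theorem~\ref{thm2}. We do not know whether these are all the Seifert forms of tight knots of genus at least two.
\end{enumerate}

\end{document}
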